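\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\wT}{\widehat T}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\numberwithin{equation}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\title{A Short Proof of the Basis Theorem\\ for the $GL_n$ Tensor Product Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Howe, Tan and Willenbring attached to each Littlewood-Richardson tableau a coefficient of a block determinant, and proved that these coefficients form a basis for the $GL_n$ tensor product algebra. We give a short, self-contained proof of their theorem. Linear independence comes from one comparison of terms in the determinant. Spanning comes from a degree estimate for polynomials under translation. The proof uses neither representation theory nor the Littlewood-Richardson rule.
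\end{abstract}

\section{Introduction}

The $GL_n$ tensor product algebra collects in one ring the highest weight vectors in tensor products of irreducible polynomial representations of $GL_n$. In [HTW], Howe, Tan and Willenbring found a basis for it, indexed by Littlewood-Richardson (LR) tableaux. The basis was later used to degenerate the algebra to a semigroup ring [HJLTW] (see also [KKP]), and the algebra is the setting for the proof of the LR rule by Howe and Lee [HL]. The purpose of this paper is to prove the basis theorem directly from the definitions.

Let $X=[x_{ac}]$ and $Y=[y_{ac}]$ be matrices of indeterminates, of sizes $n\times k$ and $n\times\ell$. Let $U_m$ be the group of complex upper unitriangular $m\times m$ matrices. The \emph{tensor product algebra} $TA_{n,k,\ell}$ consists of the complex polynomials $\varphi$ such that
\[
\varphi(g^tXg',\,g^tYg'')=\varphi(X,Y)\qquad\text{for all }(g,g',g'')\in U_n\times U_k\times U_\ell .
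\]

Throughout, $D=(d_1,\dots,d_r)$, $E=(e_1,\dots,e_s)$ and $F=(f_1,\dots,f_t)$ range over the partitions with\footnote{In [HTW] the bounds are printed as conditions on $r,s,t$. They must be read as conditions on the depths of the transposed diagrams, as here, for the blocks below to be defined.}
\[
d_1\le k,\qquad e_1\le \ell,\qquad f_1\le n,\qquad |D|+|E|=|F|.
\]
Their parts are the column lengths of the transposed diagrams $D^t$, $E^t$, $F^t$. Write $X_{a,b}$ for the upper left $a\times b$ corner of $X$, and likewise for other matrices. Given a $t\times r$ matrix $A=[\alpha_{ih}]$ and a $t\times s$ matrix $B=[\beta_{ih}]$, form the square matrix
\[
\widetilde Z=\begin{bmatrix}
\alpha_{11}X_{f_1,d_1}&\cdots&\alpha_{1r}X_{f_1,d_r}&\beta_{11}Y_{f_1,e_1}&\cdots&\beta_{1s}Y_{f_1,e_s}\\
\vdots&&\vdots&\vdots&&\vdots\\
\alpha_{t1}X_{f_t,d_1}&\cdots&\alpha_{tr}X_{f_t,d_r}&\beta_{t1}Y_{f_t,e_1}&\cdots&\beta_{ts}Y_{f_t,e_s}
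\end{bmatrix}
\]
and put $\Delta_{(D,E,F),(A,B)}=\det\widetilde Z$. Let $J=[\delta_{ih}]$ be the $t\times r$ matrix of Kronecker deltas. For a monomial $M$ in the $\beta_{ih}$, let $\Delta_{(D,E,F),M}$ be the coefficient of $M$ in $\Delta_{(D,E,F),(J,B)}$.

Finally, let $T$ be an LR tableau of shape $F^t-D^t$ and content $E^t$ (see \S2.3). Let $m_{ih}$ be the number of values whose $h$-th occurrence in $T$, counted from the right, lies in column $i$. Put $M(T)=\prod_{i,h}\beta_{ih}^{m_{ih}}$.

\begin{theorem*}[Howe-Tan-Willenbring]
The polynomials $\Delta_{(D,E,F),(A,B)}$, taken over all $D,E,F$ and all complex matrices $A,B$, span $TA_{n,k,\ell}$. The polynomials $\Delta_{(D,E,F),M(T)}$, one for each LR tableau $T$, form a basis for $TA_{n,k,\ell}$.
\end{theorem*}

As in [HTW], we compute leading monomials. There the computation is an induction on tableaux, using auxiliary matrices, row operations and cofactors. We replace it by looking at the first place where a term of $\det\widetilde Z$ differs from the term given by $T$ (Lemma~\ref{lead}). For spanning, [HTW] counts dimensions by $(GL_n,GL_m)$ duality and the LR rule. We replace both by one estimate (Lemma~\ref{shift}), which is applied to two adjacent rows of $[X\ Y]$ and to two adjacent columns.

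The determinant, the monomial $M(T)$ and the form of the leading monomial are due to [HTW]. The idea of explaining both conditions on an LR tableau through leading monomials of highest weight vectors is that of Howe and Lee [HL], whose argument rests on $(GL_n,GL_m)$ duality. The inequalities \eqref{R} below are also familiar from standard monomial theory [MS, Ch.~14]. The bijection $\pi$ of \S3.1 is, on the skew part, a picture in the sense of James and Peel [JP] and Zelevinsky [Zel]. Triangularity arguments with pictures are classical, and Lemma~\ref{lead} is one of this kind. Tange [Tan] and Dent and Tange [DT] use pictures to build related bases of highest weight vectors, by means of skew Specht modules and of filtrations of skew Schur modules, following Donin, Clausen and Kouwenhoven. No result of these works is needed in our proof.

Section 2 fixes notation and records three elementary facts. Section 3 proves the theorem, and Section 4 works out an example for $GL_3$.

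\section{Preliminaries}

\subsection{The Monomial Order}

Write $Z=[X\ Y]=[z_{ac}]$, so that $x_{ac}=z_{ac}$ and $y_{ac}=z_{a,k+c}$. We order monomials lexicographically, with
\[
z_{11}>z_{21}>\dots>z_{n1}>z_{12}>z_{22}>\dots>z_{n,k+\ell}.
\]
This is a well-ordering, and it is compatible with multiplication. The \emph{leading monomial} of a non-zero polynomial is the largest monomial occurring in it.

\subsection{Highest Weight Vectors}

\begin{lemma}\label{inv}
For complex $A$ and $B$, the polynomial $\Delta_{(D,E,F),(A,B)}$ lies in $TA_{n,k,\ell}$. Each coefficient $\Delta_{(D,E,F),M}$ is a linear combination of such polynomials.
\end{lemma}

\begin{proof}
By triangularity, $(g^tXg')_{a,b}=(g^t)_{a,a}\,X_{a,b}\,g'_{b,b}$, and similarly for $Y$. So the action of $(g,g',g'')$ multiplies $\widetilde Z$ on each side by a block diagonal matrix with unitriangular blocks, and $\det\widetilde Z$ does not change. The second statement is polynomial interpolation in the entries of $B$.
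\end{proof}

\subsection{Littlewood-Richardson Tableaux}

The cell in row $a$ and column $i$ of a diagram is written $(a,i)$. Suppose $D\subseteq F$. A filling $T$ of $F^t-D^t$ has \emph{content} $E^t$ if, for each $c$, the number of entries $c$ is the length of row $c$ of $E^t$. It is an \emph{LR tableau} if the following conditions hold.
\begin{itemize}
\item[LR1:] It is semistandard: rows increase weakly and columns increase strictly.
\item[LR2:] For all $a\ge0$ and $c\ge1$, the first $a$ rows contain at least as many entries $c$ as the first $a+1$ rows contain entries $c+1$.
\end{itemize}

\subsubsection{The Monomial $\E(T)$}

Add $k$ to every entry of $T$, and fill row $c$ of $D^t$ with the number $c$, for each $c$. The result is a semistandard tableau $\wT$ of shape $F^t$. Put
\[
\E(T)=\prod_{(a,i)\in F^t}z_{a,\wT(a,i)} .
\]
This monomial lists the entries in each row of $\wT$. Hence it determines $\wT$, and with it $D$, $E$, $F$ and $T$.

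\begin{lemma}\label{dict}
A monomial $\prod z_{ac}^{N_{ac}}$ equals $\E(T)$ for some LR tableau $T$ if
\begin{align}
\sum_{c\le j}N_{a+1,c}&\le\sum_{c<j}N_{ac}&&(1\le a<n,\ \ 1\le j\le k+\ell),\label{R}\\
\sum_{a\le j}N_{a,c+1}&\le\sum_{a<j}N_{ac}&&(1\le c<k+\ell,\ \ c\ne k,\ \ 1\le j\le n).\label{C}
\end{align}
\end{lemma}

\begin{proof}
Fill row $a$ from the left, in increasing order, with $N_{ac}$ copies of each $c$. By \eqref{R}, every entry below the first row has a smaller entry directly above it. So we have a semistandard tableau, of some shape $F^t$, and no entry $c$ lies below row $c$. By \eqref{C} and induction on $c$, no entry $c\le k$ lies above row $c$. Thus the entries $\le k$ fill a diagram $D^t$, with $c$ in row $c$. Delete them and subtract $k$ from the other entries. Then \eqref{C} for $c>k$ is LR2, which also forces the content to be a partition $E^t$.
\end{proof}

\subsubsection{Peeling a Tableau}

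In a semistandard tableau, equal entries lie in distinct columns, and they move weakly downward as we go from right to left. By ``the $h$-th $c$'' we mean the $h$-th entry $c$ from the right. The \emph{standard peeling} of [HTW] repeatedly removes the northeasternmost occurrence of each value. Its $h$-th step therefore removes the $h$-th $c$ for every $c$, so our $M(T)$ is the monomial defined in [HTW, \S3.1].

\medskip
\noindent{\bf Example:} The running example of [HTW] is
\[
T=\begin{matrix}
\cdot&\cdot&\cdot&\cdot&\cdot&1\\
\cdot&\cdot&\cdot&1\\
\cdot&\cdot&1&2\\
1&2&3\\
2&3
\end{matrix}
\qquad\text{with}\qquad
M(T)=(\beta_{61}\beta_{41}\beta_{31})(\beta_{42}\beta_{22}^2)(\beta_{33}\beta_{13})(\beta_{14}).
\]
For instance, the first $1$, the first $2$ and the first $3$ lie in columns $6$, $4$ and $3$.

\begin{lemma}\label{peel}
In an LR tableau, the $h$-th $c+1$ lies weakly to the left of the $h$-th $c$.
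\end{lemma}

\begin{proof}
We work in $\wT$, with $c>k$. Let the $h$-th $c+1$ be at $(a+1,i)$, with $j$ more copies of $c+1$ to its left in that row. The first $a+1$ rows contain $h+j$ entries $c+1$. By LR2, the first $a$ rows contain at least $h+j$ entries $c$. If one of these lies in a column $i'<i$, then $c<\wT(a+1,i')\le c+1$, so column $i'$ holds one of the $j$ copies. Hence at most $j$ of them lie to the left of column $i$, and at least $h$ lie in column $i$ or to its right.
\end{proof}

\section{Proof of Theorem}

\subsection{The Leading Monomial of $\Delta_{(D,E,F),M(T)}$}

Fix an LR tableau $T$ and take $A=J$. Label the $a$-th row in the $i$-th block of rows of $\widetilde Z$ by the cell $(a,i)$ of $F^t$. The columns of $\widetilde Z$ form $r$ blocks built from $X$ and $s$ blocks built from $Y$. Label a column $(c,h)$ if it involves column $c$ of $Z$ and lies in the $h$-th block of its kind. The entry in row $(a,i)$ and column $(c,h)$ is then
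\[
\delta_{ih}\,z_{ac}\quad(c\le k),\qquad\qquad \beta_{ih}\,z_{ac}\quad(c>k).
\]
For fixed $c$, the index $h$ runs from $1$ to the number of entries $c$ in $\wT$.

The terms of $\det\widetilde Z$ correspond to the bijections $\sigma$ from the labels $(c,h)$ to the cells of $F^t$. Write $\sigma(c,h)=(\row\sigma(c,h),\col\sigma(c,h))$ and
\[
z^\sigma=\prod_{(c,h)}z_{\row\sigma(c,h),\,c}.
\]
The tableau gives one such bijection:
\[
\pi(c,h)=\begin{cases}(c,h)&\text{if }c\le k,\\ \text{the cell of the $h$-th $c$ in $\wT$}&\text{if }c>k.\end{cases}
\]
For each $c$, it maps the labels $(c,h)$ onto the cells of $\wT$ containing $c$. Its term is $\pm M(T)\E(T)$. Therefore $\Delta_{(D,E,F),M(T)}=\sum_\sigma\pm z^\sigma$, summed over the bijections $\sigma$ with the following property:
\begin{itemize}
\item[$(*)$] On each block of columns, $\col\sigma$ and $\col\pi$ take the same values with the same multiplicities.
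\end{itemize}
On each block, $\col\pi(c,h)$ is a weakly decreasing function of $c$. It is constant on the $X$ blocks, and Lemma~\ref{peel} covers the $Y$ blocks.

\begin{lemma}\label{lead}
The leading monomial of $\Delta_{(D,E,F),M(T)}$ is $\E(T)$, and its coefficient is $\pm1$.
\end{lemma}

\begin{proof}
Let $\sigma\ne\pi$ satisfy $(*)$. We show that $z^\sigma<z^\pi=\E(T)$. Let $c$ be the least index with $\sigma(c,\cdot)\ne\pi(c,\cdot)$. For every $h$ we have
\[
\col\sigma(c,h)\le\col\pi(c,h)\qquad\text{and}\qquad \wT(\sigma(c,h))\ge c .
\]
The first inequality holds because, by $(*)$ and the choice of $c$, the number $\col\sigma(c,h)$ equals $\col\pi(c',h)$ for some $c'\ge c$ in the same block. The second holds because the cells with entries less than $c$ are already taken by the labels with first index less than $c$.

Every cell weakly to the left of $\pi(c,h)$ and strictly above it has entry less than $c$. Hence
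\begin{equation}\label{rows}
\row\sigma(c,h)\ge\row\pi(c,h)\qquad\text{for every }h.
\end{equation}
Suppose equality held for every $h$. Each $\sigma(c,h)$ would lie in the row of $\pi(c,h)$, weakly to its left, so its entry would be exactly $c$. Then $\sigma(c,\cdot)$ would be a rearrangement of $\pi(c,\cdot)$ that moves no cell to the right. These cells lie in distinct columns, so $\sigma(c,\cdot)=\pi(c,\cdot)$, a contradiction.

Thus \eqref{rows} is strict for some $h$, and $\prod_h z_{\row\sigma(c,h),c}<\prod_h z_{\row\pi(c,h),c}$. Since $z^\sigma$ and $z^\pi$ have the same factors from the columns of $Z$ before column $c$, we get $z^\sigma<z^\pi$.
\end{proof}

\subsection{The Leading Monomial of an Arbitrary Invariant}

For a non-zero polynomial $G(v_1,\dots,v_m)$, let $\omega(G)$ be the degree in $\tau$ of $G(v_1+\tau,\dots,v_m+\tau)$.

\begin{lemma}\label{shift}
Let $v_1^{q_1}\cdots v_m^{q_m}$ be the smallest monomial of $G$ in the lexicographic order with $v_1>\dots>v_m$. Suppose that $G$ has degree at most $p_j+q_j$ in $v_j$, for each $j$. Then
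\[
q_1+\dots+q_j\le\omega(G)+p_1+\dots+p_{j-1}\qquad(1\le j\le m).
\]
\end{lemma}

\begin{proof}
Write $G=v_1^{q_1}H$. Then $\omega(G)=q_1+\omega(H)$, which gives the case $j=1$. The polynomial $G'=H(0,v_2,\dots,v_m)$ has smallest monomial $v_2^{q_2}\cdots v_m^{q_m}$ and inherits the degree bounds. We obtain $G'(v_2+\tau,\dots,v_m+\tau)$ by putting $v_1=-\tau$ in $H(v_1+\tau,\dots,v_m+\tau)$, which has degree at most $p_1$ in $v_1$. Hence
\[
\omega(G')\le\omega(H)+p_1=\omega(G)-q_1+p_1 .
\]
The cases $j\ge2$ follow by induction on $m$, applied to $G'$.
\end{proof}

\begin{lemma}\label{all}
The leading monomial of any non-zero $\varphi\in TA_{n,k,\ell}$ is $\E(T)$ for some LR tableau $T$.
\end{lemma}

\begin{proof}
Let $u=(u_1,\dots,u_m)$ and $v=(v_1,\dots,v_m)$ be rows $a$ and $a+1$ of $Z$, or else columns $c$ and $c+1$ with $c\ne k$. In both cases $u_1>\dots>u_m$ and $u_j>v_j$, and $\varphi$ is fixed by the substitution $v\mapsto v+\tau u$ for every $\tau$. Let $L$ be the leading monomial of $\varphi$, and let $p_j$ and $q_j$ be the exponents of $u_j$ and $v_j$ in $L$.

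Keep only the terms of $\varphi$ that have degree $p_j+q_j$ in each pair $(u_j,v_j)$ and the same degree as $L$ in every other variable. The substitution preserves these degrees, so it fixes the sum of the terms kept. In this sum, set all variables except the $v_j$ equal to $1$. Distinct terms stay distinct, so we obtain a polynomial $G\ne0$. It has $\omega(G)=0$ and degree at most $p_j+q_j$ in $v_j$.

If a kept monomial first differs from $L$ in the $j$-th pair, then $u_j$ is the largest variable in which the two differ. That monomial therefore has a smaller exponent of $u_j$ than $L$, and a larger exponent of $v_j$. So $v_1^{q_1}\cdots v_m^{q_m}$ is the smallest monomial of $G$, and Lemma~\ref{shift} gives
\[
q_1+\dots+q_j\le p_1+\dots+p_{j-1}\qquad(1\le j\le m).
\]
For rows this is \eqref{R}, and for columns it is \eqref{C}. Now apply Lemma~\ref{dict}.
\end{proof}

\subsection{Proof of the Main Result}

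By Lemma~\ref{inv}, the polynomials $\Delta_{(D,E,F),M(T)}$ lie in $TA_{n,k,\ell}$. By Lemma~\ref{lead}, their leading monomials are the $\E(T)$. These are distinct, so the polynomials are linearly independent.

Let $\varphi\in TA_{n,k,\ell}$ be non-zero. By Lemma~\ref{all}, we can cancel its leading term by subtracting a multiple of some $\Delta_{(D,E,F),M(T)}$. Since the monomials are well-ordered, repeating this step leads to $0$. Hence the $\Delta_{(D,E,F),M(T)}$ form a basis. By Lemma~\ref{inv} again, the $\Delta_{(D,E,F),(A,B)}$ span $TA_{n,k,\ell}$. \qed

\medskip
\noindent{\bf Remark:} The degrees of $\Delta_{(D,E,F),M(T)}$ in the rows of $Z$, the columns of $X$ and the columns of $Y$ are the row lengths of $F^t$, $D^t$ and $E^t$. So the theorem gives a basis for each homogeneous component of $TA_{n,k,\ell}$. By $(GL_n,GL_m)$ duality, the dimension of this component is the multiplicity of the irreducible representation with highest weight $F^t$ in the tensor product of those with highest weights $D^t$ and $E^t$ (see [HTW, \S2.1]). The LR rule is therefore a corollary. Conversely, if one quotes duality and the LR rule, as [HTW] does, then spanning follows from independence by counting. In that case Lemmas~\ref{inv}, \ref{peel} and \ref{lead} are the whole proof.

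\section{Example: A Multiplicity Two Space for $GL_3$}

Take $n=3$, $k=\ell=2$, $D=E=(2,1)$ and $F=(3,2,1)$. Then
\[
\Delta_{(D,E,F),(J,B)}=\begin{vmatrix}
X_{3,2}&0&\beta_{11}Y_{3,2}&\beta_{12}Y_{3,1}\\
0&X_{2,1}&\beta_{21}Y_{2,2}&\beta_{22}Y_{2,1}\\
0&0&\beta_{31}Y_{1,2}&\beta_{32}Y_{1,1}
\end{vmatrix}.
\]
There are two LR tableaux, $T_1$ and $T_2$, with
\[
\wT_1=\begin{matrix}1&1&3\\2&3\\4\end{matrix}\qquad\text{and}\qquad
\wT_2=\begin{matrix}1&1&3\\2&4\\3\end{matrix}\ .
\]
We read off $M(T_1)=\beta_{31}\beta_{11}\beta_{22}$ and $M(T_2)=\beta_{31}\beta_{21}\beta_{12}$. Up to sign, their coefficients are
\[
\begin{vmatrix}X_{3,2}&Y_{3,2}\\0&Y_{1,2}\end{vmatrix}\cdot
\begin{vmatrix}X_{2,1}&Y_{2,1}\end{vmatrix}
\qquad\text{and}\qquad
x_{11}\cdot\begin{vmatrix}X_{3,2}&Y_{3,1}\end{vmatrix}\cdot\begin{vmatrix}Y_{2,2}\end{vmatrix}.
\]
The leading monomials are $x_{11}^2x_{22}\,y_{11}y_{21}y_{32}=\E(T_1)$ and $x_{11}^2x_{22}\,y_{11}y_{31}y_{22}=\E(T_2)$, as Lemma~\ref{lead} asserts.

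\end{document}
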